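# Exact Borel subalgebras beyond the monomial case: existence and conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez Rasmussen proved that a quasi-hereditary monomial algebra has a Reedy decomposition, unique among those spanned by paths. We replace monomiality by a homological condition: a basic split quasi-hereditary algebra has an exact Borel subalgebra whenever $\operatorname{Ext}^1(X,\Delta_m)\to\operatorname{Ext}^1(X,L_m)$ is surjective for all $\Delta$-filtered $X$ and all $m$. This condition is equivalent to the existence of an exact Borel subalgebra from which all syzygies of $\Delta$-filtered modules are induced. For monomial algebras we then drop the path-basis hypothesis and determine exactly when all exact Borel subalgebras are conjugate. Finally, we show that the unrestricted existence problem encodes arbitrary systems of polynomial equations.

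## 1. Introduction

### 1.1. Setting

Let $k$ be any field. Let $A=L\oplus\operatorname{rad}A$ be a finite-dimensional algebra, where $L=ke_1\oplus\dots\oplus ke_n$ for orthogonal idempotents $e_i$. Such algebras are called *elementary*. Modules are finite-dimensional left modules, and $L_1,\dots,L_n$ are the simple ones. Put
$$J_m=A(e_{m+1}+\dots+e_n)A,\quad A_m=A/J_m,\quad \Delta_m=A_me_m,\quad \nabla_m=\operatorname{Hom}_k(e_mA_m,k).$$
Throughout, $A$ is *quasi-hereditary* for the order $1<\dots<n$. This means that, for every $m$, we have $e_mA_me_m=ke_m$ and multiplication
$$A_me_m\otimes_k e_mA_m\longrightarrow J_{m-1}/J_m \tag{1}$$
is bijective [DR1]. Write $\pi_m:\Delta_m\to L_m$ for the projection, and $\mathcal F(\Delta)$ for the category of modules filtered by standard modules.

An *exact Borel subalgebra* [K1] is a unital subalgebra $B$ with exactly $n$ simple modules $S_1,\dots,S_n$ such that:

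- $\operatorname{End}_B(S_i)=k$, and $\operatorname{Ext}^1_B(S_i,S_j)=0$ unless $i<j$;
- $A\otimes_B-$ is exact and sends $S_i$ to $\Delta_i$.

Let $\mathcal B(A)$ be the set of exact Borel subalgebras containing $L$. A *Reedy decomposition* is a pair $C^{\rm op}\in\mathcal B(A^{\rm op})$, $B\in\mathcal B(A)$ for which multiplication $C\otimes_LB\to A$ is bijective. "Conjugate" means conjugate by a unit of $A$.

Paths are composed from right to left. A path $p$ has source $s(p)$, target $t(p)$ and highest vertex $\max p$.

### 1.2. Previous results

Exact Borel subalgebras need not exist [K1, Example 2.3]. Over an algebraically closed field they exist after a Morita equivalence [KKO], but the new algebra is usually not basic. For the basic algebra itself, the strongest results I know are the following.

1. **Monomial algebras.** Rodriguez Rasmussen [RR1, §§3–4] proved that a quasi-hereditary monomial algebra has a Reedy decomposition. Its exact Borel subalgebra $B_{\min}$ is spanned by the paths with $\max p=t(p)$, and is the only one spanned by paths. She proved uniqueness up to conjugacy when the quiver is a tree, and gave an example where uniqueness fails.
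2. **The regular case**, for $k$ algebraically closed. Conde [C, Theorem D] proved that $A$ has a *regular* exact Borel subalgebra if and only if $\operatorname{Ext}^1_A(X,\pi_m)$ is **bijective** for all $X\in\mathcal F(\Delta)$ and all $m$. Equivalently, every $\operatorname{rad}\Delta_m$ has a costandard filtration. In that case all exact Borel subalgebras are conjugate [RR2, Theorem 8.4].

There are also a recursive characterisation of Reedy decompositions [CDK] and constructions of new examples from old ones [CDK, RR3].

### 1.3. New results

Call $B\in\mathcal B(A)$ *ample* if, for every exact sequence $0\to Y\to P\to X\to0$ with $P$ projective and $X\in\mathcal F(\Delta)$, we have $Y\cong A\otimes_BZ$ for some $B$-module $Z$.

Call $A$ *cleft* if every surjection $A_m\to A_{m-1}$ has a multiplicative linear section fixing $e_1,\dots,e_{m-1}$. Monomial algebras are cleft.

**Theorem A (existence).** *The following are equivalent.*

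*(a) $\operatorname{Ext}^1_A(X,\pi_m)$ is **surjective** for all $X\in\mathcal F(\Delta)$ and all $m$.*

*(b) $A$ has an ample exact Borel subalgebra.*

*These conditions hold if $A$ is cleft. They also hold if $\operatorname{Ext}^2_A(\Delta_i,\operatorname{rad}\Delta_m)=0$ for all $i,m$. When they hold, every member of every $\mathcal B(A_m)$ is the image of a member of $\mathcal B(A)$. When they hold for both $A$ and $A^{\rm op}$, the algebra $A$ has a Reedy decomposition.*

Thus the existence of exact Borel subalgebras in the two cases of §1.2 follows from one theorem. It also gives new cases.

**Corollary B.**

1. *Let $A=kQ/I$ be quasi-hereditary, with $I$ admissible. Suppose $I$ is generated by relations each of which is a linear combination of parallel paths with the same highest vertex. Then the paths with $\max p=t(p)$ span an ample exact Borel subalgebra, and it is the only exact Borel subalgebra spanned by images of paths. The dual statement holds for the paths with $\max p=s(p)$, and the two subalgebras form a Reedy decomposition.*
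2. *If every $\Delta_i$ has projective dimension at most one (that is, $A$ is left strongly quasi-hereditary [R2]), then $A$ has an exact Borel subalgebra. If the same holds for $A^{\rm op}$, then $A$ has a Reedy decomposition.*
3. *Every elementary algebra of global dimension at most two has a quasi-hereditary order for which it has an exact Borel subalgebra.*

Part 1 contains the whole main theorem of [RR1].

For $B\in\mathcal B(A)$, let $B_m$ be its image in $A_m$, and put
$$h(B)=\sum_{m=2}^n\dim\operatorname{Ext}^1_{B_{m-1}}(\nabla_m/L_m,\ \operatorname{rad}\Delta_m).$$

**Theorem C (conjugacy).** *Let $B\in\mathcal B(A)$. If $h(B)=0$, all exact Borel subalgebras of $A$ are conjugate. If $A$ is cleft and $h(B)\ne0$, there are at least $|k|$ conjugacy classes.*

For cleft algebras, Proposition 5.1 also gives a recursive classification of all conjugacy classes. For monomial algebras, **Theorem D** in §6 computes $h(B_{\min})$ by counting configurations of paths. This gives a necessary and sufficient condition for uniqueness, valid for all quivers and independent of $k$.

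The last theorem shows what cannot be expected in general.

**Theorem E (limits).**

1. *For every finite system of polynomial equations over $k$, there is an elementary quasi-hereditary algebra $A$ with five simple modules and the following property. For each field extension $k'/k$, the conjugacy classes of exact Borel subalgebras of $A\otimes_kk'$ are in bijection with the solutions over $k'$. A Reedy decomposition exists exactly when there is a solution.*
2. *Over an algebraically closed field, there is a quasi-hereditary quadratic monomial algebra with four simple modules that has infinitely many pairwise non-isomorphic exact Borel subalgebras.*

We work up the heredity chain one layer at a time. The idea of treating these layers as square-zero extensions goes back to Parshall and Scott [PS].

## 2. Preliminaries

We use two standard facts.

**(Q1)** [DR2] The space $\operatorname{Ext}^r_A(\Delta_i,\nabla_j)$ is $k$ if $r=0$ and $i=j$, and is zero otherwise.

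**(Q2)** Every module $W$ has an exact sequence $0\to V\to X\to W\to0$ with $X\in\mathcal F(\Delta)$ and $\operatorname{Ext}^1_A(\Delta_i,V)=0$ for all $i$. This is Ringel's theorem that $\mathcal F(\Delta)$ is contravariantly finite [R1], combined with Wakamatsu's lemma.

The $A_m$-modules are closed under extensions among $A$-modules. Hence $\operatorname{Ext}^1$ between them is the same over $A_m$ and over $A$. For an exact Borel subalgebra $B$, exactness of induction gives
$$\operatorname{Ext}^r_A(A\otimes_BZ,M)\cong\operatorname{Ext}^r_B(Z,M). \tag{2}$$

Put $U=1+\bigoplus_ie_i(\operatorname{rad}A)e_i$. This group acts on $\mathcal B(A)$ by conjugation.

**Lemma 2.1.** *The conjugacy classes of exact Borel subalgebras are in bijection with the $U$-orbits on $\mathcal B(A)$.*

*Proof.* Two complete sets of orthogonal idempotents $(e_i')$ and $(e_i'')$ that agree modulo the radical are conjugate, by the unit $\sum_i e_i''e_i'$.

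An exact Borel subalgebra has $n$ simple modules, so it maps onto $A/\operatorname{rad}A=k^n$. It therefore contains orthogonal idempotents congruent to the $e_i$, and some conjugate of it contains $L$.

Suppose $B'=aBa^{-1}$ with $B,B'\in\mathcal B(A)$. Choose a unit $v\in B'$ conjugating each $ae_ia^{-1}$ to $e_i$. Then $va$ commutes with $L$ and conjugates $B$ to $B'$. Multiplying it by a unit of $L$ gives an element of $U$. ∎

The next lemma is a form of results of Koenig [K1, Theorem A; K2, Theorem 4.1].

**Lemma 2.2.** *A subalgebra $B\supseteq L$ lies in $\mathcal B(A)$ if and only if $e_mB\to e_mA_m$ is bijective for all $m$. Any $B\in\mathcal B(A)$ and $C^{\rm op}\in\mathcal B(A^{\rm op})$ form a Reedy decomposition.*

*Proof.* Let $B\in\mathcal B(A)$. By (2), $\operatorname{Hom}_B(S_i,L_i)\neq0$, so $S_i$ is the restriction of $L_i$. By (2) and (Q1), $\nabla_m$ restricts to the injective hull of $S_m$. Dually, $e_mA_m\cong e_mB$ as right $B$-modules. A generator lies in $e_mA_me_m=ke_m$, so the natural map is bijective.

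Conversely, suppose these maps are bijective. Then $e_mBe_m=k$ and $e_mBe_i=0$ for $i>m$. So the simple $B$-modules are the $L_i$, and they satisfy the first condition of the definition.

Choose subspaces $C_m\subseteq Ae_m$ mapping bijectively onto $\Delta_m$. By (1), multiplication maps $C_m\otimes_ke_mB$ bijectively onto $J_{m-1}/J_m$. Hence
$$\bigoplus_mC_m\otimes_ke_mB\cong A \tag{3}$$
as right $B$-modules. So induction is exact and $\dim A\otimes_BL_m=\dim\Delta_m$. Since $(\operatorname{rad}B)e_m\subseteq J_m$, the module $A\otimes_BL_m=Ae_m/A(\operatorname{rad}B)e_m$ maps onto $\Delta_m$. The two are therefore isomorphic.

For the last assertion, take $C_m=Ce_m$ in (3). ∎

**Lemma 2.3.** *If $Y$ is induced from $B\in\mathcal B(A)$, then $\operatorname{Ext}^r_A(Y,\pi_m)$ is surjective for all $r\ge0$ and all $m$.*

*Proof.* The line $ke_m\subseteq\Delta_m$ is a $B$-submodule, so $\pi_m$ splits over $B$. Apply (2). ∎

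## 3. Lifting through one layer

Let $n\geq2$. In §§3–5 we write
$$e=e_n,\quad f=1-e,\quad \bar A=A_{n-1},\quad R=\operatorname{rad}\Delta_n=fAe,\quad W=\nabla_n/L_n=\operatorname{Hom}_k(eAf,k).$$
Both $R$ and $W$ are $\bar A$-modules. The surjection $fAf\to\bar A$, $a\mapsto\bar a$, has kernel $N=fAeAf$. We have $N^2=0$ because $e(\operatorname{rad}A)e=0$. By (1), there is an isomorphism of $\bar A$-bimodules
$$N\cong\operatorname{Hom}_k(W,R),\qquad xy\mapsto\big(w\mapsto w(y)x\big)\quad(x\in fAe,\ y\in eAf). \tag{4}$$

**Lemma 3.1.** *The members of $\mathcal B(A)$ are exactly the spaces $T\oplus eA$, where $T\subseteq fAf$ is a subalgebra that contains $e_1,\dots,e_{n-1}$ and maps isomorphically onto some $\bar B\in\mathcal B(\bar A)$.*

*Proof.* If $B\in\mathcal B(A)$, Lemma 2.2 gives $eB=eA$ and $fBe=0$. So $B=fBf\oplus eA$. For $m<n$ the bijection $e_mB\to e_mA_m$ factors through $\bar A$. Hence $fBf$ maps isomorphically onto a member of $\mathcal B(\bar A)$.

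Conversely, $T\oplus eA$ is a subalgebra, because $eA$ is a right ideal and $Te=0$. It satisfies the criterion of Lemma 2.2. ∎

Identify $L_n$ with the socle $ke^*$ of $\nabla_n$, where $e^*(e)=1$ and $e^*(eAf)=0$. Normalise $\pi=\pi_n$ by $\pi(e)=e^*$. A *lifting diagram* is a commutative diagram of $A$-modules with exact rows and with $eX_0=0$:
$$\begin{array}{ccccccccccc}
\epsilon:&&0&\to&\Delta_n&\to&E&\xrightarrow{\ \rho\ }&X_0&\to&0\\
&&&&\downarrow{\scriptstyle\pi}&&\downarrow{\scriptstyle g}&&\downarrow{\scriptstyle\mu}\\
\nu:&&0&\to&L_n&\to&\nabla_n&\to&W&\to&0.
\end{array}$$
Given $\mu$ and an extension class $\epsilon$, such a diagram exists exactly when $\pi_*\epsilon=\mu^*\nu$.

The following is the main construction.

**Proposition 3.2.** *Let $\bar B\in\mathcal B(\bar A)$. Suppose given a lifting diagram and a $\bar B$-linear section $\tau:W\to X_0$ of $\mu$. Choose an $L$-linear map $\lambda:W\to E$ with $\rho\lambda=\tau$, and put*
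$$T=\{a\in fAf:\ \bar a\in\bar B,\ \ a\lambda(w)=\lambda(aw)\text{ for all }w\in W\}.$$

1. *$B=T\oplus eA$ lies in $\mathcal B(A)$ and has image $\bar B$.*
2. *If $\bar B$ is ample and $\operatorname{Ext}^1_A(\Delta_i,\ker\mu)=0$ for all $i<n$, then $B$ is ample.*

*Proof of 1.* The space $T$ is closed under multiplication and contains $e_1,\dots,e_{n-1}$. Let $\widetilde B\subseteq fAf$ be the preimage of $\bar B$. For $a\in\widetilde B$ define
$$\theta(a)(w)=a\lambda(w)-\lambda(aw).$$
Since $\tau$ is $\bar B$-linear, this element lies in $fE\cap\ker\rho=R$. So $\theta:\widetilde B\to\operatorname{Hom}_k(W,R)$ is a linear map with kernel $T$.

Let $x\in fAe$ and $y\in eAf$. Then $y\lambda(w)\in eE=ke$. The element $g\lambda(w)\in\nabla_n$ maps to $\mu\tau(w)=w$. Therefore
$$g(y\lambda(w))=y\cdot g\lambda(w)=w(y)e^*,$$
and so $y\lambda(w)=w(y)e$. As $xy$ annihilates $W$, we obtain $\theta(xy)(w)=w(y)x$.

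Thus $\theta|_N$ is the isomorphism (4). It follows that $\widetilde B=T\oplus N$, and Lemma 3.1 applies.

*Proof of 2.* Let $0\to Y\to P\to X\to0$ be exact, with $P$ projective and $X\in\mathcal F(\Delta)$.

*Step 1: reduction to $\bar A$.* For a module $M$, let $\bar M$ be the cokernel of the multiplication map $\Delta_n\otimes_keM\to M$. If $M\in\mathcal F(\Delta)$, this map is injective and $\bar M$ is filtered by $\Delta_1,\dots,\Delta_{n-1}$. Indeed, this holds for standard modules and passes to extensions by the snake lemma. The map is also injective for the submodule $Y$ of $P$.

The snake lemma now gives an exact sequence
$$0\to\bar Y\xrightarrow{\iota}\bar P\to\bar X\to0$$
with $\bar P$ projective over $\bar A$. Since $\bar B$ is ample, $\bar Y\cong\bar A\otimes_{\bar B}Z$ for some $Z$. Regard $Z$ as a $B$-module. Then $A\otimes_BZ$ is filtered by the $\Delta_i$ with $i<n$, so it is annihilated by $e$. We may therefore identify $\bar Y=A\otimes_BZ$.

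Call a class in $\operatorname{Ext}^1_A(\bar Y,\Delta_n)$ *induced* if it comes from $\operatorname{Ext}^1_B(Z,L_n)$ by induction. Under (2), these are the classes in the image of $\operatorname{Ext}^1_B(Z,ke)\to\operatorname{Ext}^1_B(Z,\Delta_n)$.

The extension $0\to\Delta_n\otimes eY\to Y\to\bar Y\to0$ has one component in $\operatorname{Ext}^1_A(\bar Y,\Delta_n)$ for each vector in a basis of $eY$. If all components are induced, then $Y$ is an induced module. Extend the basis to one of $eP$. By naturality, every component has the form $\iota^*\zeta$ with $\zeta\in\operatorname{Ext}^1_A(\bar P,\Delta_n)$. So it suffices to show that every such $\iota^*\zeta$ is induced.

*Step 2: representing $\zeta$.* We have $\operatorname{Ext}^1_A(\bar P,R)=\operatorname{Ext}^1_{\bar A}(\bar P,R)=0$, so $\pi_*$ is injective on $\operatorname{Ext}^1_A(\bar P,\Delta_n)$. Since $\nabla_n$ is injective, $\pi_*\zeta=\phi^*\nu$ for some $\phi:\bar P\to W$.

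If $\psi:\bar P\to X_0$ is any map with $\mu\psi=\phi$, then $\pi_*\psi^*\epsilon=\phi^*\nu$. Hence
$$\zeta=\psi^*\epsilon. \tag{5}$$
Such a $\psi$ exists because $\bar P$ is projective over $\bar A$ and $\mu$ is onto.

*Step 3: adjusting $\psi$.* Let $\psi':A\otimes_BZ\to X_0$ be the $A$-linear map with $\psi'(1\otimes z)=\tau\phi\iota(1\otimes z)$. Then $\psi\iota-\psi'$ takes values in $\ker\mu$. Since $\operatorname{Ext}^1_A(\bar X,\ker\mu)=0$, it extends to a map $\bar P\to\ker\mu$. Subtract this extension from $\psi$. Then (5) still holds, and now $\psi\iota(1\otimes Z)\subseteq\tau(W)$.

Under (2), the class $\iota^*\zeta$ is therefore a pullback of the extension of $B$-modules
$$0\to\Delta_n\to\rho^{-1}(\tau W)\to\tau W\to0.$$
The subspace $ke\oplus\lambda(W)$ of $E$ is a $B$-submodule: $T$ preserves $\lambda(W)$ and kills $e$, while $eA$ maps $E$ into $ke$. So the displayed extension comes from $\operatorname{Ext}^1_B(\tau W,ke)$. Hence $\iota^*\zeta$ is induced. ∎

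## 4. Existence

**Proof of Theorem A.**

*(b) implies (a).* Let $X\in\mathcal F(\Delta)$, and choose $0\to Y\to P\to X\to0$ with $P$ projective. By Lemma 2.3, $\operatorname{Hom}_A(Y,\pi_m)$ is onto. The functor $\operatorname{Ext}^1_A(X,-)$ is a quotient of $\operatorname{Hom}_A(Y,-)$, so $\operatorname{Ext}^1_A(X,\pi_m)$ is onto.

*(a) implies (b) and the lifting assertion.* We use induction on $n$, the case $A=k$ being trivial. Condition (a) passes to $\bar A$. Apply (Q2) over $\bar A$ to obtain
$$0\to V\to X_0\xrightarrow{\mu}W\to0.$$
By (a), $\mu^*\nu=\pi_*\epsilon$ for some $\epsilon$. This gives a lifting diagram.

Let $\bar B\in\mathcal B(\bar A)$ be arbitrary. The module $\bar A\otimes_{\bar B}W$ is $\Delta$-filtered, so
$$\operatorname{Ext}^1_{\bar B}(W,V)\cong\operatorname{Ext}^1_{\bar A}(\bar A\otimes_{\bar B}W,V)=0.$$
Thus $\mu$ has a $\bar B$-linear section, and Proposition 3.2 lifts $\bar B$ to $A$. By induction we can take $\bar B$ ample, and then the lift is ample.

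*The Ext-vanishing case.* Here $\operatorname{Ext}^2_A(X,\operatorname{rad}\Delta_m)=0$ for all $X\in\mathcal F(\Delta)$. The long exact sequence gives (a).

*The cleft case.* Let $\gamma:\bar A\to fAf$ be the given section. We prove:
$$\text{if $\bar B\in\mathcal B(\bar A)$ is ample, then so is }\gamma(\bar B)\oplus eA. \tag{6}$$
Condition (b) then follows by induction.

Consider the subalgebra $\Pi=\gamma(\bar A)\oplus eA$. As right $\Pi$-modules,
$$A=\Pi\oplus fAeA\cong\Pi\oplus(R\otimes_ke\Pi).$$
So $A\otimes_\Pi-$ is exact, and $A\otimes_\Pi W\cong W$ because $eW=0$. Also $\Pi e=ke\cong L_n$, so $A\otimes_\Pi L_n\cong\Delta_n$.

Apply $A\otimes_\Pi-$ to $\nu$, and take the multiplication maps as vertical arrows. This is a lifting diagram with $E=A\otimes_\Pi\nabla_n$, $X_0=W$ and $\mu=\mathrm{id}$. Identify $W$ with $f\nabla_n$ and put $\lambda(w)=1\otimes w$. This map is $\gamma(\bar A)$-linear. So the algebra $T$ of Proposition 3.2 contains $\gamma(\bar B)$, and equals it by dimension. Since $\ker\mu=0$, Proposition 3.2(2) proves (6).

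The assertion on Reedy decompositions follows from Lemma 2.2. ∎

The proof uses (a) for only one module in each layer, namely the approximation (Q2) of $\nabla_m/L_m$ over $A_{m-1}$. Condition (a) therefore amounts to the surjectivity of $n-1$ linear maps.

**Proof of Corollary B.**

1. The algebra $A_m$ is presented by the full subquiver on $1,\dots,m$ and those given relations whose highest vertex is at most $m$. So the inclusions of subquivers define sections $A_{m-1}\to A_m$, and $A$ is cleft. Iterating (6) shows that the paths with $\max p=t(p)$ span an ample exact Borel subalgebra $B$.

   Let $B'$ be any exact Borel subalgebra spanned by images of paths. It maps onto $A/\operatorname{rad}A$, so it contains $L$. By Lemma 2.2 it meets each $e_jJ_j$ trivially. Hence it contains no nonzero image of a path with $\max p>t(p)$. Thus $B'\subseteq B$, and the dimensions agree by Lemma 2.2.

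   The hypothesis also holds for $A^{\rm op}$, which gives the remaining statements.

2. Here $\operatorname{Ext}^2_A(\Delta_i,-)=0$, so Theorem A applies.

3. Every algebra of global dimension at most two is left strongly quasi-hereditary for some order [T, Theorem 4.1, applied to the opposite algebra]. Refining this order to a total order does not change the standard modules [DR2]. Apply part 2. ∎

## 5. Conjugacy

Fix $\bar B\in\mathcal B(\bar A)$. Let $\operatorname{Der}(\bar B,N)$ be the space of derivations that vanish on the $e_i$. Put $N^L=\bigoplus_ie_iNe_i$, and for $z\in N^L$ let $\partial z(b)=zb-bz$. By (4) and the usual description of extensions by derivations,
$$\operatorname{Der}(\bar B,N)/\partial N^L\cong\operatorname{Ext}^1_{\bar B}(W,R). \tag{7}$$
Indeed, every extension splits over the span of the $e_i$. The off-diagonal block of the action is then such a derivation, and changing the splitting adds some $\partial z$.

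By Lemma 3.1, the members of $\mathcal B(A)$ with image $\bar B$ correspond to the homomorphisms $\sigma:\bar B\to fAf$ that lift the inclusion and fix the $e_i$. Since $N^2=0$, if one such $\sigma$ exists, then the others are exactly the maps $\sigma+\delta$ with $\delta\in\operatorname{Der}(\bar B,N)$.

Let $\bar U$ be the analogue of $U$ for $\bar A$. The map $U\to\bar U$ is onto, with kernel $1+N^L$. Conjugation by $1+z$ replaces $\sigma$ by $\sigma+\partial z$.

**Proposition 5.1.** *Let $A$ be cleft, and let $G\subseteq\bar U$ be the stabiliser of $\bar B$. The conjugacy classes in $\mathcal B(A)$ lying over the class of $\bar B$ are in bijection with the $G$-orbits on $\operatorname{Ext}^1_{\bar B}(W,R)$. The action is given by*
$$(u\cdot\delta)(b)=u\,\delta(u^{-1}bu)\,u^{-1},$$
*and every $u\in G$ acts as a unipotent linear map.*

*Proof.* By Lemma 2.1, these classes are the orbits of the preimage of $G$ in $U$ on the set of lifts $\gamma+\delta$. Each element of this preimage has the form $(1+z)(\gamma(u)+e)$, with $z\in N^L$ and $u\in G$.

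Conjugation by $\gamma(u)+e$ sends $\gamma(b)+\delta(b)$ to $\gamma(ubu^{-1})+u\delta(b)u^{-1}$. So it replaces $\delta$ by $u\cdot\delta$. The first assertion now follows from (7).

Since $u-1$ is nilpotent, conjugation by $u$ is unipotent on $\bar B$ and on $N$. Hence it is unipotent on $\operatorname{Hom}_k(\bar B,N)$, and on the subquotient (7). ∎

**Proof of Theorem C.** Suppose $h(B)=0$, and let $B'\in\mathcal B(A)$. By induction and Lemma 2.1, the images of $B$ and $B'$ in $\bar A$ are $\bar U$-conjugate. After conjugating $B'$, we may assume the images are equal. By (7), the two lifts differ by some $\partial z$. So they are conjugate by $1+z$.

Now suppose $A$ is cleft and the $m$-th Ext group in $h(B)$ contains a class $\xi\neq0$. A unipotent map has no eigenvalue other than $1$. So the classes $c\xi$, for $c\in k$, lie in distinct orbits. Proposition 5.1, applied to $A_m$, gives $|k|$ pairwise non-conjugate members of $\mathcal B(A_m)$. They lift to $A$ by Theorem A, and their lifts are pairwise non-conjugate. ∎

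If every $\operatorname{rad}\Delta_m$ has a costandard filtration, then $h(B)=0$ by (2) and (Q1). This recovers [RR2, Theorem 8.4], over any field.

## 6. The uniqueness criterion for monomial algebras

Let $A=kQ/I$ be monomial and quasi-hereditary. A path is *nonzero* if it is not in $I$. Since $e_mA_me_m=k$, a nonzero path visits its highest vertex exactly once. A *cycle* will mean a nonzero closed path of positive length, with its base point specified.

A *step* is a nonzero path $p$ with $t(p)>s(p)$ whose other vertices are all at most $s(p)$. These are the right-minimal direction-preserving paths of [RR1]. A *null chain* is a sequence $(p_r,\dots,p_1)$ of composable steps with $p_r\cdots p_1\in I$.

A *detour* is a pair $(p,w)$, where $p$ is a step and $w$ is a nonzero path parallel to $p$ with $\max w>t(p)$. It is *incoming at* a cycle $u$ if $w=up$, and *outgoing at* $u$ if $w=pu$. There are three kinds of detour:

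- a *plain* detour is neither incoming nor outgoing;
- an *end* is exactly one of the two;
- a *link* is both, so that $w=up=pu'$.

Let $\Gamma$ be the graph whose vertices are the cycles, with an edge from $u'$ to $u$ for each link $w=up=pu'$. Each end is attached to the connected component of $\Gamma$ containing its cycle.

A *configuration* consists of a null chain $(p_r,\dots,p_1)$ and a nonzero path $z$ parallel to $p_r\cdots p_1$ with $\max z>t(p_r)$. A detour $(p,w)$ *occurs* in it if, for some $a$,
$$p=p_a\quad\text{and}\quad z=p_r\cdots p_{a+1}\,w\,p_{a-1}\cdots p_1 .$$
A plain detour is *free* if it occurs in no configuration. Let $\sim$ be the equivalence relation on ends generated by occurrence in a common configuration. All these sets are finite.

**Theorem D.** *Equivalent ends are attached to the same component of $\Gamma$, and*
$$h(B_{\min})=\#\{\text{free detours}\}+\#\{\text{classes of ends}\}-\#\{\text{components of $\Gamma$ with an end attached}\}.$$
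*Consequently, all exact Borel subalgebras of $A$ are conjugate if and only if there is no free detour and any two ends attached to the same component are equivalent. Otherwise there are at least $|k|$ conjugacy classes.*

*Proof.* *Step 1: derivations.* Every nontrivial nonzero path with $\max p=t(p)$ factors uniquely into steps: cut it each time it reaches a new highest vertex. Thus $B_{\min}$ is the path algebra of the quiver of steps, modulo the span of the null chains.

In layer $m$, the bimodule $N$ has as a basis the nonzero paths with highest vertex $m$ and both endpoints below $m$. A derivation in (7) is determined by its values $\delta(p)=\sum_wx_{p,w}w$ on the steps with $t(p)<m$. The only condition on these values is that the Leibniz rule gives zero on each null chain.

Now take all layers together and compare coefficients of paths. The direct sum of the derivation spaces is the space $D$ of functions $x$ on detours satisfying, for every configuration,
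$$\sum_{(p,w)\text{ occurring}}x_{p,w}=0. \tag{8}$$

The direct sum of the spaces $N^L$ is the space of functions $y$ on cycles. The function $\partial y$ has value:

- $y_u-y_{u'}$ on a link $w=up=pu'$;
- $y_u$ on an end incoming at $u$;
- $-y_u$ on an end outgoing at $u$;
- $0$ on a plain detour.

By (7), $h(B_{\min})=\dim(D/\operatorname{im}\partial)$.

*Step 2: $\Gamma$ is a forest.* Suppose $up=pu'$ is a link. Both $p$ and $u'$ are initial segments of this path, and $\max u'>\max p$. So $p$ is an initial segment of $u'$. A path has at most one initial segment that is a step. Hence at most one edge leaves $u'$.

The base vertex increases strictly along each edge, from $s(p)$ to $t(p)$. In an unoriented circuit of $\Gamma$, a vertex with smallest base point would have two outgoing edges. So there is no circuit.

On a forest, every function on the edges has the form $y_u-y_{u'}$. Let $D_0\subseteq D$ consist of the functions that vanish on all links. It follows that
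$$D/\operatorname{im}\partial\cong D_0/\{\partial y: y\text{ is constant on each component of }\Gamma\}. \tag{9}$$

*Step 3: the shape of a configuration.* Fix a configuration. Let $\alpha\geq0$ be maximal such that $p_\alpha\cdots p_1$ is an initial segment of $z$. Let $\beta\le r+1$ be minimal such that $p_r\cdots p_\beta$ is a final segment of $z$. Empty products are trivial paths. Since $z$ is nonzero and the chain is null, $\alpha\le r-1$ and $\beta\ge2$.

The first segment ends before the highest vertex of $z$, and the second starts after it. So the two do not overlap. Therefore a detour $(p_a,w_a)$ occurs exactly for
$$\beta-1\le a\le\alpha+1.$$
It is incoming exactly when $a\le\alpha$, and outgoing exactly when $a\ge\beta$.

If exactly one detour occurs, it is therefore plain, and (8) sets its coordinate to zero.

If several occur, the first is an incoming end, the last is an outgoing end, and the others are links. For $\beta-1\le a\le\alpha$, write $z=p_r\cdots p_{a+1}u_ap_a\cdots p_1$. Then $w_a=u_ap_a$ and $w_{a+1}=p_{a+1}u_a$. So the links join the cycles of the two ends in $\Gamma$, which proves the first assertion. On $D_0$, equation (8) says that the coordinates of these two ends sum to zero.

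*Step 4: counting.* Change the sign of the coordinate of every outgoing end. By Step 3, an element of $D_0$ is then an arbitrary choice of one scalar for each free detour and one for each class of ends.

If $y$ is the indicator function of a component of $\Gamma$, then $\partial y$ becomes the indicator function of the ends attached to it. The nonzero functions of this kind have disjoint supports. Now (9) gives the formula, and Theorem C gives the remaining assertions. ∎

**Examples.** If $Q$ has no oriented cycles, every detour is plain, so uniqueness holds exactly when there is no free detour. If moreover $I=0$, it holds exactly when there is no detour at all. The non-uniqueness example of [RR1], with arrows $1\to2$ and $1\to3\to2$, has exactly one detour.

For an example with a cycle, take arrows $p:1\to2$, $q:2\to3$, $b:2\to4$, $c:4\to2$, with the relation $bc=0$. The only cycle is $u=cb$, and the only detours are the ends $(p,up)$ and $(q,qu)$. They are inequivalent, so $h=1$ and uniqueness fails. Adding the relation $qp=0$ makes them equivalent, and then uniqueness holds.

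## 7. Proof of Theorem E

### 7.1. Arbitrary equations

By introducing variables for products, we may assume that the equations have degree at most two in $x_1,\dots,x_\ell$. Add variables $y_1,\dots,y_\ell$ and the equations $y_i=x_i$. The system then takes the form
$$F_v(x,y)=\sum_{i,j=0}^{\ell}a^v_{ji}\,y_jx_i=0\qquad(1\le v\le r),\qquad x_0=y_0=1.$$
These changes preserve the solution set, up to bijection, over every extension field.

Take the acyclic quiver on $1,\dots,5$ with arrows
$$b:1\to4,\qquad d:5\to3,\qquad p_0:1\to2,\qquad q_0:2\to3,$$
$$p_i:4\to2,\quad q_i:2\to5\quad(1\le i\le\ell),\qquad z_v:4\to5\quad(1\le v\le r).$$
Put $b_0=b$ and $d_0=d$. For $i\ge1$ put $b_i=e_4$ and $d_i=e_5$. Let $A$ be the quotient of the path algebra by the relations
$$q_jp_i=\sum_va^v_{ji}\,d_jz_vb_i\qquad(0\le i,j\le\ell).$$
This presentation need not be admissible, but $A$ is elementary.

A path with $2$ as an inner vertex contains exactly one subpath $q_jp_i$. So the ideal is spanned by one element for each such path, and that element rewrites the path in terms of paths avoiding $2$. Hence $A$ has the basis
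$$e_1,\dots,e_5,\quad b,\ d,\quad p_0,\ p_i,\ p_ib,\quad q_0,\ q_i,\ dq_i,\quad z_v,\ z_vb,\ dz_v,\ dz_vb\qquad(i\ge1).$$
From it we read off the following bases.

| $m$ | $A_me_m$ | $e_mA_m$ |
|---|---|---|
| 5 | $e_5,\ d$ | $e_5,\ q_i,\ z_v,\ z_vb$ |
| 4 | $e_4,\ p_i$ | $e_4,\ b$ |
| 3 | $e_3$ | $e_3,\ q_0$ |
| 2 | $e_2$ | $e_2,\ p_0$ |
| 1 | $e_1$ | $e_1$ |

The products in each row are distinct basis elements. So (1) is bijective and $A$ is quasi-hereditary.

By Lemma 2.2, every member of $\mathcal B(A)$ has the form
$$B(x,y)=\langle e_1,e_2,e_3,\ p(x),\ q(y)\rangle\oplus e_4A\oplus e_5A$$
for unique $x,y\in k^\ell$, where
$$p(x)=p_0+\sum_{i\ge1}x_i\,p_ib,\qquad q(y)=q_0+\sum_{j\ge1}y_j\,dq_j .$$
By the same lemma, $B(x,y)$ lies in $\mathcal B(A)$ exactly when it is closed under multiplication. The only product that can leave it is
$$q(y)p(x)=\sum_vF_v(x,y)\,dz_vb .$$
Since $e_3B(x,y)e_1=0$, closure means that all $F_v(x,y)$ vanish.

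The quiver is acyclic, so $U=1$. By Lemma 2.1, the conjugacy classes correspond bijectively to the solutions. The whole construction commutes with field extension.

Finally, $C=L\oplus\langle d,p_1,\dots,p_\ell\rangle$ is a subalgebra, and $C^{\rm op}\in\mathcal B(A^{\rm op})$ by the table. By Lemma 2.2, a Reedy decomposition exists exactly when $\mathcal B(A)\neq\emptyset$. This proves part 1. ∎

**Consequences.**

- The equation $x^2+1=0$ gives a real algebra with no exact Borel subalgebra whose complexification has two conjugacy classes of them. So no condition that is preserved and reflected by field extension can characterise existence over all fields.
- Over a fixed finite field, deciding existence from the structure constants and the ordered idempotents is NP-complete, already for $n=5$. Lemma 2.2 gives a polynomial-time check of a candidate. The construction above is a polynomial reduction from the NP-complete problem of solving quadratic systems.
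- Condition (a) is not necessary for the existence of some exact Borel subalgebra, so "ample" cannot be removed from Theorem A(b). For the single equation $x_1=0$, the set $\mathcal B(A)$ is nonempty. But $\mathcal B(A_4)$ has a member containing $p_0+p_1b$, and this member does not lift. So (a) fails.

### 7.2. Non-isomorphic exact Borel subalgebras

Fix $\ell\geq3$. Take arrows
$$p_i:1\to2,\quad b_i:1\to3,\quad c_i:3\to2\quad(1\le i\le\ell),\qquad q:2\to4,$$
with the monomial relations $qp_i=0$. The vertex $4$ is a sink and $A_3$ is hereditary. So $A$ is quasi-hereditary.

By Lemma 2.2, $\mathcal B(A)$ consists of the subalgebras
$$B_x=\langle e_1,e_2,\tilde p_1,\dots,\tilde p_\ell\rangle\oplus e_3A\oplus e_4A,\qquad \tilde p_i=p_i+\sum_{j,v}x_{ijv}\,c_jb_v,$$
where $x$ is an arbitrary $\ell\times\ell\times\ell$ tensor. Multiplication identifies $e_4B_xe_1$ with $e_4B_xe_3\otimes e_3B_xe_1$, and
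$$q\tilde p_i=\sum_{j,v}x_{ijv}\,(qc_j)\,b_v .$$

After composition with an inner automorphism, an isomorphism $B_x\to B_{x'}$ permutes the $e_i$. The nonzero off-diagonal spaces $e_jB_xe_i$ occur for $(j,i)=(2,1),(3,1),(4,2),(4,3),(4,1)$, with dimensions $\ell,\ell,1,\ell,\ell^2$. This forces the permutation to be trivial.

The isomorphism therefore acts by changes of basis on $\langle\tilde p_i\rangle$, $\langle qc_j\rangle$ and $\langle b_v\rangle$, and it rescales $q$. So $x$ and $x'$ lie in the same $\mathrm{GL}_\ell^3$-orbit. Each orbit has dimension at most $3\ell^2-2<\ell^3$. Over an algebraically closed field there are thus infinitely many orbits, and hence infinitely many isomorphism classes. This proves part 2. ∎
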